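\documentclass[a4paper, 10pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\link}{\rightsquigarrow}
\newcommand{\Ann}{\mathrm{Ann}}

\begin{document}

\title{The second layer condition does not imply\\ the strong second layer condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jategaonkar's second layer condition excludes certain essential extensions of the torsion-free modules over the prime factors of a Noetherian ring. Its strong form excludes them for torsion modules too. We show that the two conditions are not equivalent. Over any field of characteristic $0$ we construct an affine Noetherian subalgebra of the second Weyl algebra which satisfies the second layer condition on both sides, and in which every prime ideal is classically localizable, but which satisfies the strong condition on neither side. The example belongs to a family of idealizers $R_f$, indexed by certain polynomials $f$ in two variables with no critical points. Every $R_f$ satisfies the second layer condition, and $R_f$ satisfies the strong condition exactly when all the fibres of $f$ are irreducible. Some remaining questions are listed in the last section.
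\end{abstract}

\section{Introduction}

\subsection*{}
A Noetherian ring satisfies the \emph{strong second layer condition} (s.s.l.c.) if, roughly speaking, the annihilator of a finitely generated module never drops from one prime ideal to a strictly smaller prime on passing to an essential extension. The \emph{second layer condition} (s.l.c.) makes this demand only of modules which are torsion-free over the prime factor ring in question. Exact definitions are in \S\ref{formulation}. Both conditions come from Jategaonkar's theory of localization \cite{Jat}. The weaker one is what the localization theorems need. The stronger one ensures that prime links govern the essential extensions of all modules, simple modules included.

Whether the two conditions are equivalent has, as far as we know, been open since that theory was set up; see \cite[Chapter 12]{GW} and \S\ref{history} below. We show that they are not. The counterexample is described in \S\ref{differ}, and the family to which it belongs in \S\ref{family}.

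\subsection{When the two conditions differ}\label{differ}

\begin{theorem}\label{first}
Let $k$ be a field of characteristic $0$. The Weyl algebra $A_2(k)$ has a subalgebra $R$ with the following properties.
\begin{enumerate}
\item $R$ is an affine, left and right Noetherian domain of Gelfand--Kirillov dimension $4$, and is isomorphic to its opposite ring.
\item $R$ satisfies the left and right s.l.c., and every prime ideal of $R$ is classically localizable.
\item $R$ has a uniserial module of length two whose top is faithful and whose socle is killed by a non-zero maximal ideal. Hence $R$ satisfies neither the left nor the right s.s.l.c.
\end{enumerate}
\end{theorem}

The proof is completed in \S\ref{broughton}. The maximal ideal in (c) is classically localizable, but does not have the Artin--Rees property.

\subsection{A family of idealizers}\label{family}
Let $C=k[t,z]$, and let $T$ be the subalgebra of $A_2(k)=C[\partial_t,\partial_z]$ generated by $C$, $\partial_z$ and $t^2\partial_t$. Call $f\in C$ \emph{admissible} if $f\equiv z \pmod{tC}$ and the partial derivatives $f_t,f_z$ generate the unit ideal of $C$. For such $f$ put
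\begin{equation}\label{def}
a:=t^2(f_z\partial_t-f_t\partial_z)\in T,\qquad R_f:=\{r\in T: ar\in Ta\}.
\end{equation}
Thus $R_f$ is the idealizer of the left ideal $Ta$.

\begin{theorem}\label{second}
Let $k$ have characteristic $0$ and let $f$ be admissible. Then $R_f$ has properties (a) and (b) of Theorem \ref{first}, and the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $R_f$ satisfies the s.s.l.c.;
\item the maximal ideal $Ta$ of $R_f$ has the Artin--Rees property;
\item $p(f)$ is irreducible in $C$ for every irreducible $p\in k[X]$.
\end{enumerate}
\end{theorem}

This is proved as Theorem \ref{main}. When $k$ is algebraically closed, (iii) says that every fibre of $f$ is irreducible. The ring of Theorem \ref{first} is $R_f$ for $f=z(1+zt)$.

The construction shares its use of stable ideals with the method by which Brown, Carvalho and Matczuk produce essential extensions over a skew polynomial ring $S=C[\theta;\alpha]$. They read off the submodules of $S/(1-\theta)S$ from the $\alpha$-stable ideals of $C$, they control these ideals by a single special element of $C$, and they obtain their extension by multiplying $1-\theta$ by a non-unit \cite[Lemma 2.4, \S4.1, Proposition 4.10]{BCM}. We work with the derivation $f_z\partial_t-f_t\partial_z$, and multiply it by the non-unit $t^2$. The stable curves are now the components of the fibres of $f$, and $t$ plays the part of the special element: the line $t=0$ meets exactly one component of each fibre.

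Every other component gives an extension which violates the s.s.l.c. Such a component lies over a single value of $f$, so the module being extended is torsion. On the other hand $R_f$ contains an operator $\delta$ with $[\delta,f]=1$, so no two-sided ideal records that value. This is why the s.l.c.\ survives.

\subsection{Historical background}\label{history}
The s.s.l.c.\ holds in fully bounded Noetherian rings, in enveloping algebras of finite dimensional solvable Lie algebras and in group algebras of polycyclic-by-finite groups \cite{Jat,GW}. Further large classes were supplied by Bell \cite{Bell}, and by Poole \cite{Poole} for Ore extensions of commutative Noetherian rings. The condition is used in \cite[\S3]{BCM} to study injective hulls of simple modules, and there the s.l.c.\ is described only as formally weaker.

The standard rings in which the s.s.l.c.\ fails are $U(\mathfrak{sl}_2(\mathbb{C}))$ and Robson's idealizers in simple rings, such as $k+xA_1(k)$; see \cite{Brown,Robson}. In these rings it fails at a prime with Artinian factor ring. All modules over such a factor are torsion-free, so the s.l.c.\ fails as well.

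Several of our tools are well known. The argument that $R_f$ is Noetherian is the usual one for idealizers \cite{Robson,Stafford,Rogalski}, once the finiteness statement of Proposition \ref{kernel} is available. Lemma \ref{kashiwara} is a form of Kashiwara's lemma \cite[Chapter 17]{Coutinho}. The polynomial $z(1+zt)$ is Broughton's example of a polynomial which has an atypical fibre but no critical point \cite{Broughton}.

\subsection{Layout}
The definitions, and the facts we need about stable ideals of $C$, are in \S\ref{prelim}. In \S\ref{ring} we find the prime ideals of $R_f$. The main work is in \S\ref{ker}, which studies the kernel of $a$ on a finitely generated $T$-module. Theorem \ref{second} is deduced in \S\ref{conditions}, and Theorem \ref{first} in \S\ref{examples}. Questions are in \S\ref{questions}.

Throughout, $k$ is a field of characteristic $0$, modules are unital left modules, and Noetherian rings are Noetherian on both sides.

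\section{Preliminaries}\label{prelim}

\subsection{Formulation of the two conditions}\label{formulation}

\begin{definition}
Let $R$ be a Noetherian ring with prime ideals $P'\subsetneq P$. A \emph{forbidden extension of type $(P',P)$} is a finitely generated module $M$, with a non-zero proper submodule $U$, such that
\begin{enumerate}
\item $U=\Ann_M(P)$ is essential in $M$, and every non-zero submodule of $U$ has annihilator $P$;
\item $P'M=0$, and every non-zero submodule of $M/U$ has annihilator $P'$.
\end{enumerate}
The ring $R$ satisfies the \emph{left s.s.l.c.} if it has no forbidden extension. It satisfies the \emph{left s.l.c.} if it has none in which $U$ is torsion-free over $R/P$. The right-hand conditions are defined symmetrically.
\end{definition}

These are the usual definitions. Forbidden extensions are the modules arising in that alternative of Jategaonkar's Main Lemma which does not produce a link \cite[Theorem 12.1]{GW}. Note that $\Ann_R(M)=P'$.

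There is a \emph{link} $P\link P'$ between two primes if some ideal $L$ satisfies $PP'\subseteq L\subsetneq P\cap P'$, with $(P\cap P')/L$ torsion-free as a left $R/P$-module and as a right $R/P'$-module. An ideal $K$ has the \emph{left Artin--Rees property} if every finitely generated module with an essential submodule killed by $K$ is itself killed by a power of $K$; see \cite[Chapter 13]{GW} for the equivalent forms. A prime $P$ is \emph{classically localizable} if the elements regular modulo $P$ form a left and right Ore set, and the Jacobson radical of $R_P$ has the left and right Artin--Rees property. We quote the following theorem of Jategaonkar.

\begin{theorem}[{\cite[Chapter 7]{Jat}, \cite[Chapter 14]{GW}}]\label{localize}
Let $R$ be a Noetherian ring satisfying the left and right s.l.c. If a prime $P$ is linked, in either direction, to no prime other than itself, then $P$ is classically localizable.
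\end{theorem}

\subsection{Two lemmas on modules}

\begin{lemma}\label{AR}
Let $t$ be a normal element of a Noetherian ring, let $M'$ be a submodule of a finitely generated module $M$, and let $e\geq 1$. Then $M'\cap t^nM\subseteq t^eM'$ for all large $n$.
\end{lemma}

\begin{proof}
The submodules $M_j=\{m\in M: t^jm\in M'\}$ form an ascending chain, which is constant for $j\geq d$, say. If $n\geq d+e$, then $M'\cap t^nM=t^nM_n=t^{n-d}(t^dM_d)\subseteq t^eM'$.
\end{proof}

Let $A$ be a first Weyl algebra over $k$, with generators $f,\delta$ satisfying $[\delta,f]=1$. For an $A$-module $M$ and a monic irreducible $p\in k[X]$, put
$$M[p]:=\{m\in M: p(f)m=0\},\qquad M^\circ:=\bigoplus_p M[p].$$

\begin{lemma}\label{kashiwara}
The $k[f]$-torsion submodule of $M$ is the direct sum $\bigoplus_{i\geq 0}\delta^iM^\circ$.
\end{lemma}

\begin{proof}
For $q\in k[X]$ we have $q(f)\delta^i=\sum_l(-1)^l\binom{i}{l}\delta^{i-l}q^{(l)}(f)$. Hence, for $m\in M[p]$,
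$$p(f)^{i+1}\delta^im=0,\qquad p(f)^i\delta^im=(-1)^i\,i!\,p'(f)^im .$$
So $p(f)^i\delta^i$ maps $M[p]$ bijectively to itself. If $\sum_{i\leq n}\delta^im_i=0$ with $m_i\in M[p]$, then applying $p(f)^n$ gives $m_n=0$. Thus $\sum_i\delta^iM[p]$ is direct. If $p(f)^{n+1}m=0$, there is $m_n\in M[p]$ with $p(f)^n(m-\delta^nm_n)=0$. By induction on $n$, the $p$-primary part of $M$ is $\bigoplus_i\delta^iM[p]$. Now sum over $p$.
\end{proof}

\subsection{Stable ideals of $C$}
\emph{From now on $f\in C=k[t,z]$ is admissible and $a$ is given by (\ref{def}).} We write $a(c)$ for the value of the derivation $a$ at $c\in C$, and call an ideal \emph{stable} if $a$ maps it into itself. Clearly $a(f)=0$. Since $f_z\equiv 1\pmod{tC}$,
\begin{equation}\label{weight}
a(t^jc)\equiv j\,t^{j+1}c \pmod{t^{j+2}C}\qquad (c\in C,\ j\geq 0).
\end{equation}

\begin{definition}
A \emph{stray factor} is an irreducible element $g\in C$ which divides $p(f)$ for some irreducible $p\in k[X]$, and which satisfies $gC+tC=C$. We write $\Sigma$ for the submonoid of $k[f]\setminus\{0\}$ generated by those elements $p(f)$, with $p$ irreducible, which are reducible in $C$.
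\end{definition}

So condition (iii) of Theorem \ref{second} says that $\Sigma=\{1\}$.

\begin{lemma}\label{stable}
\begin{enumerate}
\item The kernel of $a$ on $C$ is $k[f]$.
\item Let $p\in k[X]$ be irreducible. Then $p(f)$ has a stray factor if and only if it is reducible. In particular every product of stray factors divides an element of $\Sigma$.
\item If $g$ is a stray factor, then $gC$ is stable, and $B:=C/gC$ has no stable ideals except $0$ and $B$. The kernel $B^a$ of $a$ on $B$ is a field of finite degree over $k$.
\item A stable ideal $\mathfrak b$ with $\mathfrak b+tC=C$ contains a product (possibly empty) of stray factors.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a(c)=0$. After subtracting a polynomial in $f$ we may assume that $c\in tC$. Then (\ref{weight}) shows that $c\in t^jC$ for all $j$, so $c=0$.

(b) The image of $p(f)$ in $C/tC=k[z]$ is the irreducible polynomial $p(z)$. So exactly one term in a factorisation of $p(f)$ into irreducibles has non-unit image. The others are stray factors.

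For the remaining parts we use two facts. First, the primes minimal over a stable ideal are stable \cite{Seidenberg}. Second, a maximal ideal $\mathfrak m$ with $t\notin\mathfrak m$ is never stable. Otherwise $a$ would induce a $k$-derivation of the finite extension $C/\mathfrak m$ of $k$, necessarily zero. Then $\mathfrak m$ would contain $a(t)=t^2f_z$ and $a(z)=-t^2f_t$, contrary to admissibility.

(c) The prime $gC$ is minimal over a stable ideal $p(f)C$, so is stable. The domain $B$ has dimension one and $t$ is a unit in it. By the two facts, $B$ has no non-zero proper stable ideal. Hence the non-zero elements of $B^a$ are units, and $B^a$ is a field. It embeds in any residue field of $B$, so has finite degree over $k$.

(d) Let $\mathfrak p$ be a prime minimal over $\mathfrak b$. It is stable, and $\mathfrak p+tC=C$. So $\mathfrak p$ is neither zero nor maximal, and $\mathfrak p=gC$ with $g$ irreducible. By the second fact, $a$ induces a non-zero derivation on the quotient field of $C/gC$. This field has transcendence degree one and the derivation kills $f$, so the image of $f$ is algebraic over $k$. Thus $g$ is a stray factor. Finally, $\mathfrak b$ contains a product of its minimal primes.
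\end{proof}

\section{The idealizer and its prime ideals}\label{ring}

\subsection{The ring $T$}
Put $\partial=\partial_z$ and $s=t^2\partial_t$. Then $T=C[\partial][s]$ is an iterated Ore extension, and so is a Noetherian domain. Among its generators $t,z,\partial,s$ the only non-trivial commutators are $[\partial,z]=1$ and $[s,t]=t^2$.

Since $f$ is admissible and $f_z\equiv 1 \pmod{tC}$, there are $u,v\in C$ with $uf_z+vt^2f_t=1$. Fix these, and put
$$\delta:=u\partial+vs,\qquad A:=k\langle f,\delta\rangle,\qquad \Lambda:=\bigoplus_{j\geq 0}Ca^j .$$
We have $[\delta,f]=1$, so $A$ is a first Weyl algebra. Also $\Lambda$ is a subring of $T$ in which $f$ is central.

\begin{lemma}\label{T}
\begin{enumerate}
\item $T=\bigoplus_{i,j\geq 0}C\delta^ia^j=\bigoplus_{i\geq 0}\delta^i\Lambda$.
\item $a\delta^i\in Ta$ for all $i\geq0$.
\item The element $t$ is normal in $T$. There is an isomorphism from the polynomial ring $A[X]$ to $T/tT$, which is the natural map on $A$ and sends $X$ to the image of $a$.
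\item $[a,t^nT]\subseteq t^{n+1}T$ for all $n\geq 0$.
\item Every non-zero ideal of $T$ contains a power of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $a=f_zs-t^2f_t\partial$, the choice of $u,v$ makes $\{\delta,a\}$ a basis of the $C$-module $C\partial\oplus Cs$. So the associated graded ring of $T$ for the order filtration is the polynomial ring over $C$ in the symbols of $\delta$ and $a$. Both decompositions follow.

(b) The derivation $[a,\delta]$ lies in $C\partial\oplus Cs=C\delta\oplus Ca$ and kills $f$. So it equals $ca$ for some $c\in C$, and $a\delta^i=(\delta+c)^ia$.

(c) Normality follows from $st=t(s+t)$. Modulo $tT$ we have $a\equiv s$, and $s$ is central. This defines the homomorphism. It is bijective by (a), because $C=k[f]\oplus tC$.

(d) For $x\in T$ we have $[a,t^nx]=a(t^n)x+t^n[a,x]$. Apply (\ref{weight}) and (c).

(e) Let $K$ be a non-zero ideal. A non-zero element of $K$ of least order commutes with $t$ and $z$, so lies in $C$. Taking commutators with $\partial$ shows that $K\cap k[t]\neq 0$. The monic generator $q$ of this ideal of $k[t]$ divides $[s,q]=t^2q'$, so is a power of $t$.
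\end{proof}

\subsection{The ring $R_f$}
Write $R=R_f$, and consider its ideals
$$Q:=Ta,\qquad I_n:=R\cap t^nT\quad(n\geq 1),\qquad I:=I_1 .$$
Note that $I^n\subseteq I_n$.

\begin{proposition}\label{R}
\begin{enumerate}
\item $R=A\oplus Q$. In particular $R/Q\cong A$, and $Q$ is a maximal ideal.
\item $I_n=t^nTa$, and every non-zero ideal of $R$ contains some $I_n$.
\item $R/I\cong A[X]$. The non-zero primes of $R$ are $I$ and the maximal ideals $I+p(a)R$, for $p\in k[X]$ monic irreducible; the choice $p=X$ gives $Q$. Each prime factor ring of $R$ is a domain in which $k[f]$ embeds.
\item $R$ has an anti-automorphism which preserves $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma \ref{T}(a), $T=Q\oplus\bigoplus_iC\delta^i$. By Lemma \ref{T}(b),
$$a\sum_i c_i\delta^i\equiv\sum_i a(c_i)\delta^i \pmod Q.$$
So $\sum_i c_i\delta^i\in R$ exactly when each $c_i$ lies in $k[f]$, by Lemma \ref{stable}(a).

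(b) The first claim follows from (a) and Lemma \ref{T}(a), since $k[f]\cap tC=0$. If $K$ is a non-zero ideal of $R$, then $TaKT$ contains some $t^n$ by Lemma \ref{T}(e). Hence $t^nTa\subseteq TaKTa=QKQ\subseteq K$.

(c) By Lemma \ref{T}(c), $R$ maps onto $T/tT\cong A[X]$, with kernel $I$. By (b), every non-zero prime contains $I$. As $A$ is central simple, the ideals of $A[X]$ are generated by ideals of $k[X]$. So the proper prime factors of $R$ are $A[X]$ and the Weyl algebras over the fields $k[X]/(p)$.

(d) The defining relations show that $T$ has an anti-automorphism $\tau$ of order two, fixing $t,z$ and negating $\partial,s$. We have
$$\tau(a)=-sf_z+\partial\, t^2f_t=-f_zs-t^2f_{zt}+t^2f_t\partial+t^2f_{tz}=-a .$$
For $r\in R$ write $ar=r'a$. Then $r\mapsto r'$ is a homomorphism $R\to T$, so $\sigma(r):=\tau(r')$ defines an anti-homomorphism. Applying $\tau$ to $ar=r'a$ gives $a\sigma(r)=\tau(r)a$. Hence $\sigma(r)\in R$ and $\sigma^2(r)=r$. Finally, $\sigma(ya)=-\tau(y)a$ for $y\in T$.
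\end{proof}

By (d), it is enough to prove each of our assertions about $R$ on the left.

\section{The kernel of $a$}\label{ker}

For a $\Lambda$-module $M$ put $M^a:=\{m\in M: am=0\}$. This is a left exact functor of $M$, and
\begin{equation}\label{leibniz}
a\cdot cm=a(c)m\qquad(c\in C,\ m\in M^a).
\end{equation}
If $M$ is a $T$-module, then $M^a$ is an $R$-submodule killed by $Q$, and so is an $A$-module. Moreover $TM^a=CM^a$, by Lemma \ref{T}(a). We need one lemma before the main result of the section.

\begin{lemma}\label{finite}
Let $L$ be a $\Lambda$-module which is finitely generated over $C$ and is killed by a product of stray factors. Then $\dim_kL^a<\infty$.
\end{lemma}

\begin{proof}
If $g$ is a stray factor, then $gL$ is a $\Lambda$-submodule, since $gC$ is stable. By left exactness and induction, we may assume that $L$ is killed by a single stray factor $g$. Put $B=C/gC$. By Lemma \ref{stable}(c), it suffices to show that elements of $L^a$ which are linearly independent over $B^a$ remain so over the domain $B$.

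Take a counterexample $m_1,\ldots,m_r$ with $r$ least. The coefficients $b_1$ of the relations $\sum_i b_im_i=0$ form a non-zero ideal of $B$, which is stable by (\ref{leibniz}). So there is a relation with $b_1=1$. Applying $a$ gives a shorter relation, which must be trivial. Hence every $b_i$ lies in $B^a$, a contradiction.
\end{proof}

\begin{proposition}\label{kernel}
Let $M$ be a finitely generated $T$-module.
\begin{enumerate}
\item $M^a$ is a finitely generated $A$-module.
\item For all large $n$, each element of $M^a\cap t^nM$ is killed by an element of $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat two special cases first.

\medskip
\noindent{\bf Case 1.} \emph{$M$ is killed by a power of $t$.}

Here (b) is trivial. Since $A$ is Noetherian, we may assume for (a) that $tM=0$. Then $M$ is a finitely generated $A[X]$-module, and $M^a$ is the kernel of the central element $X$. So $M^a$ is finitely generated over $A[X]/(X)=A$.

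\medskip
\noindent{\bf Case 2.} \emph{$t$ acts injectively on $M$, and $M=CM^a$.}

Let $H$ be the $A$-module $M^a\cap tM$. We claim that
\begin{equation}\label{claim}
\textit{each element of $H$ is killed by a product of stray factors.}
\end{equation}
Let $m\in H$. Choose $m_1,\ldots,m_r\in M^a$ such that $m\in tL$, where $L=\sum_iCm_i$. Suppose that $m=\sum_it^jc_im_i$, with $j\geq 1$ and $c_i\in C$. By (\ref{leibniz}) and (\ref{weight}),
$$0=am\in j\,tm+t^{j+2}L .$$
Cancelling $jt$ gives $m\in t^{j+1}L$. Hence $m\in\bigcap_jt^jL$. By Krull's intersection theorem, $m$ is killed by an element of $1+tC$. Since $\Ann_C(m)$ is stable by (\ref{leibniz}), the claim follows from Lemma \ref{stable}(d). In view of Lemma \ref{stable}(b), this proves (b) with $n=1$.

Now $M^a/H$ embeds in $(M/tM)^a$, so is finitely generated by Case 1. The module $H$ is $k[f]$-torsion, so $H=AH^\circ$ by Lemma \ref{kashiwara}. To prove (a) it therefore suffices to show that $\dim_kH^\circ<\infty$.

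As $f$ is central in $\Lambda$, the space $M^\circ$ is a $\Lambda$-module. If $W$ is a $\Lambda$-submodule of $M^\circ$, then $TW=\sum_i\delta^iW$ by Lemma \ref{T}(a). Hence $TW\cap M^\circ=W$ by Lemma \ref{kashiwara}. Since $M$ is Noetherian over $T$, it follows that $M^\circ$ is Noetherian over $\Lambda$. Thus $\Lambda H^\circ$ is generated over $\Lambda$ by finitely many elements of $H^\circ$. These are killed by $a$, so they generate it over $C$. By (\ref{claim}) and Lemma \ref{finite}, $(\Lambda H^\circ)^a$ is finite dimensional, and it contains $H^\circ$.

\medskip
\noindent{\bf The general case.}
Let $M'=TM^a=CM^a$, a finitely generated $T$-module. Let $\Gamma$ be the submodule of elements of $M'$ killed by a power of $t$, and choose $e\geq1$ with $t^e\Gamma=0$. Case 1 applies to $\Gamma$, and Case 2 applies to $\overline M:=M'/\Gamma$. So (a) follows from the exact sequence
$$0\longrightarrow\Gamma^a\longrightarrow M^a\longrightarrow\overline M^{\,a}.$$
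By Lemma \ref{AR}, $M^a\cap t^nM\subseteq t^eM'$ for large $n$. Since $t^eM'\cap\Gamma=t^e\Gamma=0$, the $A$-module $M^a\cap t^nM$ then embeds in $\overline M^{\,a}\cap t\overline M$. So (b) follows from Case 2.
\end{proof}

\section{Necessary and sufficient conditions for the s.s.l.c.}\label{conditions}

\subsection{Finiteness properties}

\begin{proposition}\label{noeth}
$R$ is an affine Noetherian domain of Gelfand--Kirillov dimension $4$.
\end{proposition}

\begin{proof}
Let $L_1\subseteq L_2\subseteq\cdots$ be left ideals of $R$. Each $QL_i=TaL_i$ is a left ideal of $T$ contained in $L_i$, so $QL_i=K$ is independent of $i$ for large $i$. For such $i$, the quotient $L_i/K$ is an $A$-submodule of $(T/K)^a$. This module is Noetherian by Proposition \ref{kernel}(a), so the chain stops. Thus $R$ is left Noetherian, and it is right Noetherian by Proposition \ref{R}(d).

As a left $R$-module, $T$ is isomorphic to the ideal $Ta$. So $T=\sum_{i=1}^mRw_i$ for some $w_i$, with $w_1=1$. We now follow the Artin--Tate argument. For $x\in\{t,z,\partial,s\}$, write $w_ix=\sum_lr_{ixl}w_l$ with $r_{ixl}\in R$. Let $R'$ be the subalgebra of $R$ generated by $f$, $\delta$, the $r_{ixl}$ and the $w_ia$. Then $\sum_iR'w_i$ is a right ideal of $T$ containing $1$, so equals $T$. Hence $Q=\sum_iR'w_ia\subseteq R'$, and $R=R'$ is affine.

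Finally, $T$ lies in $A_2(k)$ and has the basis $\{t^iz^j\partial^ls^n\}$, so has Gelfand--Kirillov dimension $4$. As $T$ is a finitely generated $R$-module, the same is true of $R$ \cite[Proposition 5.5]{KL}.
\end{proof}

\subsection{The Artin--Rees property up to torsion}
Call a module \emph{$\Sigma$-torsion-free} if every element of $\Sigma$ acts injectively on it.

\begin{proposition}\label{almost}
Let $M$ be a finitely generated $R$-module, and let $U$ be an essential submodule which is killed by $I$ and is $\Sigma$-torsion-free. Then $I_nM=0$ for some $n$.
\end{proposition}

\begin{proof}
Write $M=F/L$ and $U=L'/L$, with $F$ free of finite rank. Regard $F$ as lying in the free $T$-module $\widetilde F$ with the same basis. Then $K:=QL'$ is a $T$-submodule of $\widetilde F$. It is contained in $L'$, and by Proposition \ref{R}(b),
$$tK=IL'\subseteq L .$$
Choose $n$ so large that $K\cap t^n\widetilde F\subseteq tK$, by Lemma \ref{AR}, and that Proposition \ref{kernel}(b) holds for the $T$-module $\widetilde F/K$.

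By the modular law, each element of $U\cap I_nM$ is represented by some $x\in L'\cap I_nF$. We have $ax\in K$ and $x\in t^n\widetilde F$. So the image of $x$ lies in $(\widetilde F/K)^a\cap t^n(\widetilde F/K)$, and there is $q\in\Sigma$ with
$$qx\in K\cap t^n\widetilde F\subseteq tK\subseteq L .$$
As $U$ is $\Sigma$-torsion-free, $x\in L$. Thus $U\cap I_nM=0$, and so $I_nM=0$.
\end{proof}

Let $D$ be the inner derivation $[a,-]$ of $R$. By Lemma \ref{T}(d),
\begin{equation}\label{nilp}
D^n(R)\subseteq I_n\qquad(n\geq 1).
\end{equation}

\begin{corollary}\label{tame}
Let $M$ be a finitely generated $R$-module with a $\Sigma$-torsion-free essential submodule $U$.
\begin{enumerate}
\item If $P'=\Ann_R(M)$ is prime, and $U$ is killed by a prime $P\supseteq P'$, then $P=P'$.
\item If $QU=0$, then $M$ is killed by a power of $Q$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Suppose that $P'\subsetneq P$. Then $P\neq 0$, so $IU=0$, and Proposition \ref{almost} shows that $P'\neq 0$. By Proposition \ref{R}(c), $P'=I$ and $P=I+p(a)R$ for some irreducible $p$. As $a$ is central modulo $I$, the element $p(a)$ acts as an endomorphism of the Noetherian module $M$. Its kernel is essential, so it is nilpotent by Fitting's lemma. Hence a power of $p(X)$ is zero in $R/I=A[X]$, which is absurd.

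(b) By Proposition \ref{almost}, $I_nM=0$ for some $n$. For $r\in R$ we have
$$a^jr=\sum_l\binom{j}{l}D^l(r)a^{j-l},\qquad ra^j=\sum_l(-1)^l\binom{j}{l}a^{j-l}D^l(r).$$
So (\ref{nilp}) gives $a^{j+n}R\subseteq Ra^j+I_n$ and $Ra^{j+n}\subseteq a^jR+I_n$ for all $j$.

Let $M_0$ consist of the elements of $M$ killed by a power of $a$. The first inclusion shows that $M_0$ is a submodule and, since $M_0$ is finitely generated, that $a^jM_0=0$ for some $j$. Then $M_0\cap a^jM=0$. By the second inclusion, the submodule $Ra^{j+n}M$ lies in $a^jM$. It therefore meets $U\subseteq M_0$ trivially, and is zero. Hence
$$Q^{j+n}\subseteq I+Ra^{j+n}\subseteq I+\Ann_R(M),$$
and $I^nM=0$ completes the proof.
\end{proof}

\subsection{The extension given by a stray factor}

\begin{proposition}\label{bad}
Let $g$ be a stray factor. Let $B=C/gC$, regarded as a $\Lambda$-module on which $a$ acts as a derivation. Put $N=T\otimes_\Lambda B$ and $U=N^a$.
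\begin{enumerate}
\item $N$ is a simple $T$-module, and $U=AB^a\neq0$.
\item Every proper $R$-submodule of $N$ lies in $U$, and $N/U$ is a faithful simple $R$-module.
\item $U\subset N$ is a forbidden extension of type $(0,Q)$, and $QN=N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma \ref{T}(a), $N=\bigoplus_i\delta^iB$. Since $g$ divides $p(f)$ for an irreducible $p$, we have $B\subseteq N^\circ$. Lemma \ref{kashiwara} now shows that $N$ is $k[f]$-torsion and that $N^\circ=B$. So every non-zero submodule of $N$ meets $B$. But $B$ is a simple $\Lambda$-module by Lemma \ref{stable}(c), and it generates $N$. Hence $N$ is simple. Also $U^\circ=U\cap B=B^a$, so $U=AB^a$ by Lemma \ref{kashiwara}.

(b) The submodule $tN$ contains $tB=B$, so $tN=N$. By Lemma \ref{T}(e), $N$ is a faithful $T$-module. In particular $U\neq N$. If $m\in N\setminus U$, then
$$Rm\supseteq Qm=T(am)=N .$$
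So $U$ contains every proper $R$-submodule, and $N/U$ is simple. Moreover $I_nN=t^nQN=N$ for all $n$. By Proposition \ref{R}(b), no non-zero ideal of $R$ kills $N/U$.

(c) We have just seen that $N$ is a cyclic $R$-module with $QN=N$. The submodule $U=\Ann_N(Q)$ is non-zero and contains all proper submodules, so it is essential. Its non-zero submodules have annihilator $Q$, because $Q$ is maximal. The rest follows from (b).
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $f$ be admissible and let $R=R_f$.
\begin{enumerate}
\item $R$ is an affine Noetherian domain of Gelfand--Kirillov dimension $4$, isomorphic to its opposite ring.
\item $R$ satisfies the left and right s.l.c. No two distinct primes of $R$ are linked, and every prime is classically localizable.
\item If $\Sigma=\{1\}$, then $R$ satisfies the s.s.l.c.\ and $Q$ has the Artin--Rees property, on both sides. If $\Sigma\neq\{1\}$, then both properties fail on both sides.
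\end{enumerate}
\end{theorem}

\begin{proof}
(a) Combine Propositions \ref{noeth} and \ref{R}(d).

(b) Let $P$ be a prime. By Proposition \ref{R}(c), a torsion-free $R/P$-module is $\Sigma$-torsion-free. So Corollary \ref{tame}(a) gives the left s.l.c., and Proposition \ref{R}(d) gives the right s.l.c.

Suppose that $P\link P'$, with linking bimodule $Y=(P\cap P')/L$. Both primes are non-zero, so $L\supseteq PP'$ contains some $I_n$. By (\ref{nilp}), left and right multiplication by $a$ on $Y$ are commuting operators with nilpotent difference. Thus an element of $k[a]$ acts nilpotently on the left of $Y$ if and only if it does so on the right. Since $Y$ is non-zero and torsion-free over the domains $R/P$ and $R/P'$, this means that $P\cap k[a]=P'\cap k[a]$. Hence $P=P'$, by Proposition \ref{R}(c). Theorem \ref{localize} now applies to every prime.

(c) If $\Sigma=\{1\}$, every module is $\Sigma$-torsion-free, and Corollary \ref{tame} gives both properties on the left. If $\Sigma\neq\{1\}$, there is a stray factor by Lemma \ref{stable}(b), and Proposition \ref{bad}(c) shows that both fail on the left. Proposition \ref{R}(d) transfers these conclusions to the right.
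\end{proof}

\section{Examples and discussion}\label{examples}

\subsection{Broughton's polynomial}\label{broughton}
Take $f=z+z^2t$. Then $f_z=1+2zt$ and $f_t=z^2$, and $f$ is admissible because
$$(1-2zt)f_z+4t^2f_t=1 .$$
In this case
$$a=(1+2zt)\,t^2\partial_t-z^2t^2\partial_z,\qquad \delta=(1-2zt)\,\partial_z+4t^2\partial_t,\qquad R=k\langle f,\delta\rangle\oplus Ta .$$

\begin{proof}[Proof of Theorem \ref{first}]
Parts (a) and (b) hold for this ring $R$ by Theorem \ref{main}. Since $f=z(1+zt)$, the element $g=1+zt$ is a stray factor. Here $B=C/gC=k[z,z^{-1}]$, and $a$ acts on $B$ as $-d/dz$. So $B^a=k$. In the notation of Proposition \ref{bad}, $U$ is therefore generated by one element killed by $f$, and so is the simple module $A/Af$. By that proposition, $N$ is uniserial of length two over $R$, its top is faithful, and its socle $U$ is killed by $Q$. It is a forbidden extension, so the left s.s.l.c.\ fails. By Proposition \ref{R}(d), so does the right s.s.l.c.
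\end{proof}

\subsection{Injective hulls of simple modules}
We can say exactly which simple $R/Q$-modules are responsible for the failure. Write $E_R(U)$ for the injective hull of $U$. For irreducible $p\in k[X]$, the module $U_p:=A/Ap(f)$ is simple, by Lemma \ref{kashiwara}.

\begin{corollary}\label{hulls}
Let $f$ be admissible, and let $U$ be a simple $R$-module killed by $Q$. If $U\cong U_p$ with $p(f)$ reducible in $C$, then $E_R(U)$ contains a faithful cyclic module. Otherwise every finitely generated submodule of $E_R(U)$ is killed by a power of $Q$.
\end{corollary}

\begin{proof}
Suppose that $U\cong U_p$ with $p(f)$ reducible. Form $N$ as in Proposition \ref{bad} from a stray factor of $p(f)$. Then $N^a=AB^a$ is a non-zero sum of copies of $U_p$. A non-zero map $N^a\to U$ extends to $\varphi:N\to E_R(U)$. The kernel of $\varphi$ is proper, so lies in $N^a$. Hence $\varphi(N)$ maps onto the faithful module $N/N^a$.

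In the other case, no non-zero element of $U$ is killed by a generator $p(f)$ of $\Sigma$. So Corollary \ref{tame}(b) applies.
\end{proof}

\subsection{Other members of the family}
The polynomial $f=z$ has irreducible fibres, so $R_z$ satisfies the s.s.l.c. On the other hand, let $h\in k[z]$ be non-constant and take $f=z+h(z)^2t$. This is admissible, since $f_t=h^2$ and $f_z\equiv1\pmod{hC}$. If $p$ is an irreducible factor of $h$, then $p(z)$ is a proper divisor of $p(f)$, so $p(f)$ is reducible. Any finite set of the modules $U_p$ can therefore be made exceptional in Corollary \ref{hulls}.

By Proposition \ref{R}(c) and Theorem \ref{main}(b), all the rings $R_f$ have homeomorphic prime spectra, the same proper prime factor rings and no links between distinct primes. So this information does not determine whether the s.s.l.c.\ holds, even when every prime is classically localizable.

\section{Questions}\label{questions}

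Characteristic $0$ is used in an essential way, both in (\ref{weight}) and for the simplicity of $A$.

\begin{question}
Is there a Noetherian algebra of positive characteristic which satisfies the s.l.c.\ but not the s.s.l.c.?
\end{question}

The rings $R_f$ have classical Krull dimension two, a longest chain of primes being $0\subset I\subset Q$. The middle prime comes from the normal element $t$, on which Proposition \ref{almost} depends.

\begin{question}
Are the two conditions equivalent for Noetherian rings of classical Krull dimension one?
\end{question}

Finally, the two conditions hold or fail together for the group algebras and enveloping algebras mentioned in \S\ref{history}.

\begin{question}
Are the two conditions equivalent for affine Noetherian Hopf algebras?
\end{question}

\end{document}
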